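\documentclass[12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{collor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Non-alternating symmetric forms and reversal\\ of chord diagrams in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT. It is proved that weight systems with values in the field of two elements distinguish some chord diagrams from their reverses. In odd degree $n$ the number of independent weight systems with this property grows at least quadratically in $n$. They are obtained from non-alternating symmetric forms in divided powers and from elements of order 4 in the group of three-loop Jacobi diagrams. It follows that in every sufficiently large odd degree either the integral group of chord diagrams has 2-torsion, or rational Vassiliev invariants detect the orientation of knots.

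\bigskip\bigskip

M. Kontsevich \cite{Ko} and D. Bar-Natan \cite{BN} described rational Vassiliev invariants of knots by means of weight systems, that is, linear functions on the group $\mathcal A_n$ of diagrams with $n$ chords modulo the four-term and one-term relations. Reversing the circle gives an involution $S$ of $\mathcal A_n$. The question whether $S$ is the identity is the combinatorial form of the question whether Vassiliev invariants distinguish a knot from its reverse (see \cite{Oh}, Conjecture 2.7, and \cite{CDM}, \cite{Ku1}). Over $\mathbb Q$ it amounts to the vanishing of all Jacobi diagrams with an odd number of legs. J. Kneissler \cite{Kn} verified this up to degree 12. D. Moskovich and T. Ohtsuki \cite{MO} proved it for diagrams with three loops, and G. Kuperberg \cite{Ku2} recently did so for four loops. For string links with two components the orientation is detected in degree 7, as S.V. Duzhin and M.V. Karev showed in \cite{DK}. For such links there is also a weight system modulo 2 which does not come from an integral one. It was found by I. Dogolazky and J. Kneissler and studied by T. Stanford \cite{St}.

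In this paper we answer the question about $S$ for knots in characteristic 2. We prove that $S$ acts nontrivially on $\mathcal A_n\otimes\F$ for every odd $n\geqslant 10887$, and we give a quadratic lower bound for the rank of $1+S$ (Theorem \ref{main}). In characteristic 2 the parity of the number of legs does not help. On the leading term of a diagram with $k$ legs the involution acts by $(-1)^k=1$, so the difference between a diagram and its reverse has to be found among the terms with more loops. We find it for three-loop diagrams, among the terms with four loops. The result concerns weight systems. We do not show that these weight systems come from knot invariants, and the rational problem remains open. What follows for it is stated in Corollary \ref{alt}.

One step of our proof has a parallel in the work of A.V. Kondrateva, M.I. Kuznetsov and N.G. Chebochko \cite{KKCh} on non-alternating Hamiltonian Lie algebras. They work in the algebra of symmetric forms in divided powers, which in characteristic 2 contains the alternating forms, and they use a divided square $(dh)^{(2)}$ to produce a prescribed class of de Rham cohomology. Here a top de Rham class gives an alternating form on the four faces of a tetrahedron, and we use divided squares to obtain this form as the differential of a non-alternating form on five faces (Lemma \ref{homot}). We also use the surfaces of D. Bar-Natan \cite{BN} and the description of legs by polynomials, which is due to Nakatsuru (see \cite{MO}). The passage from connected diagrams to chord diagrams in Section 2 is a variant of a theorem of J. Conant \cite{Co}, and the presentation by words in Section 3 is in the spirit of \cite{CK}. We include the proofs, since we need these statements over $\F$.

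Unless other coefficients are indicated, all vector spaces are taken over $\F$.

\section{Symmetric forms in divided powers}

Let $V$ be the space with basis $p_0,p_1,\ldots$, and give $p_a$ the weight $a$. A \textit{symmetric $r$-form of weight $k$} is a linear function on the span of the monomials of degree $r$ and weight $k$ in $\F[p_0,p_1,\ldots]$, extended by zero to the other monomials. The symmetric forms span an algebra of divided powers (see \cite{KKCh}). Its basis $\pi_0^{(m_0)}\pi_1^{(m_1)}\cdots$ is dual to the basis of monomials, and
$$\pi_a^{(r)}\pi_a^{(s)}=\binom{r+s}{r}\pi_a^{(r+s)},\qquad (\pi_a\eta)(u)=\eta(\partial u/\partial p_a).$$
The inner product $(p_a\lrcorner\,\eta)(u)=\eta(p_au)$ is a derivation of this algebra. A form is \textit{alternating} if it vanishes on all monomials divisible by some $p_a^2$. Equivalently, it lies in the subalgebra generated by the $\pi_a$.

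Consider the derivation
\begin{equation}\label{der}
\partial=\sum_{j\geqslant0}p_j^2\,\frac{\partial}{\partial p_{2j+1}}
\end{equation}
of $\F[p_0,p_1,\ldots]$ and the dual operator on forms,
$$\delta\eta=\eta\circ\partial=\sum_{j\geqslant0}\pi_{2j+1}\,(p_j\lrcorner\,p_j\lrcorner\,\eta).$$
The operator $\delta$ is zero on alternating forms.

\begin{lemma}\label{homot}
{\it Let $\alpha$ be an alternating $r$-form of odd weight $k$. Then
$$\omega=\sum_{j\geqslant0}\pi_j^{(2)}\,(p_{2j+1}\lrcorner\,\alpha)$$
is a symmetric $(r+1)$-form of weight $k-1$, and $\delta\omega=\alpha$.}
\end{lemma}
\begin{proof}
In characteristic 2 the square of the derivation $p_j\lrcorner$ is again a derivation. It kills alternating forms, sends $\pi_j^{(2)}$ to $1$, and kills $\pi_i^{(2)}$ for $i\neq j$. Hence
$$\delta\omega=\sum_j\pi_{2j+1}(p_{2j+1}\lrcorner\,\alpha).$$
The operator on the right multiplies $\pi_{a_1}\cdots\pi_{a_r}$ by the number of odd indices $a_i$. This number is odd, because $a_1+\ldots+a_r=k$.
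\end{proof}

We now construct the forms $\alpha$ to which the lemma will be applied. Let $k=2d+3$ be odd, let $R_k$ be the group of homogeneous polynomials of degree $k$ in $\Z[x_1,x_2,x_3]$, and put $\overline R_k=R_k\otimes\F$, $G=GL_3(\F)$. Define $C\colon\overline R_k\to\overline R_d$ on monomials by $C(x_1x_2x_3m^2)=m$ and by zero if some exponent is even. This is the Cartier operator \cite{Ca}, which gives the de Rham class of $Q\,dx_1dx_2dx_3$. It is surjective and kills all partial derivatives. We have $(CQ)^2=\partial_1\partial_2\partial_3Q$, where $\partial_i=\partial/\partial x_i$. Since $\partial_i^2=0$, the operator $\partial_1\partial_2\partial_3$ commutes with $G$, and therefore so does $C$. Put
$$\Tr Q=\sum_{g\in G}Q\circ g,\qquad \mathscr L_k=\{\,l\circ\Tr\circ\, C~|~l\in\overline R_d^{\,*}\,\}\subset\overline R_k^{\,*}.$$

\begin{lemma}\label{dim}
{\it If $k\geqslant65$ is odd, then $\dim\mathscr L_k\geqslant(k-65)^2/1344$.}
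\end{lemma}
\begin{proof}
The dimension equals the rank of $\Tr$ on $\overline R_d$. By Dickson's theorem \cite{Di}, the invariants of $G$ form a polynomial algebra with generators of degrees $4,6,7$. Consequently $\F[x_1,x_2,x_3]$ is generated over the invariants by elements of degree at most $3+5+6=14$. The map $\Tr$ is linear over the invariants, and it is nonzero by the linear independence of field automorphisms. So its image is an ideal in the ring of invariants containing a nonzero homogeneous element of some degree $d_0\leqslant14$.

The rank is therefore at least the number of solutions of $4a+6b+7c=m$ in nonnegative integers, where $m=d-d_0$. The equation $2a+3b=M$ has at least $(M-5)/6$ solutions. Summing over $c\equiv m\pmod2$, we obtain at least
$$\sum_{j\geqslant0}\max\Big(0,\frac{m-17-14j}{12}\Big)\geqslant\frac{(m-17)^2}{336}$$
solutions. It remains to note that $m-17\geqslant(k-65)/2$.
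\end{proof}

\begin{lemma}\label{lift}
{\it Every $\lambda\in\mathscr L_k$ is the reduction modulo $2$ of a homomorphism $\Lambda\colon R_k\to\Z/4$ such that}
\begin{equation}\label{semi}
\Lambda(Q\circ g)=\det g\cdot\Lambda(Q),\qquad g\in GL_3(\Z).
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda=l\circ\Tr\circ\, C$, and let $L\colon R_k\to\Z/4$ be any lift of $l\circ C$. Denote by $N$ the kernel of the surjection $SL_3(\Z)\to G$. For $h=1+2A\in N$ the equality $\det h=1$ shows that $\operatorname{tr}A$ is even. Thus
$$Q\circ h\equiv Q+2\sum_i(Ax)_i\,\partial_iQ\equiv Q+2\sum_i\partial_i\big((Ax)_iQ\big)\pmod4 .$$
Since $C$ kills partial derivatives, $L(Q\circ h)=L(Q)$. Hence
$$\Lambda(Q)=\sum_{gN\in SL_3(\Z)/N}L(Q\circ g)$$
is well defined and invariant under $SL_3(\Z)$. Its reduction is $\lambda$. For $g=-1$ the equality \eqref{semi} holds because $k$ is odd, and so it holds for all $g$.
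\end{proof}

A function $\lambda\in\mathscr L_k$ is $G$-invariant. It is therefore defined, without a choice of basis, on polynomials of degree $k$ on any three-dimensional space. Take the space $E=\F^4/\langle(1,1,1,1)\rangle$. Its polynomial ring is the subring of $\F[y_0,y_1,y_2,y_3]$ generated by the sums $y_i+y_j$. Denote by $Q\mapsto\widehat Q$ the linear map which sends $y_0^{a_0}\cdots y_3^{a_3}$ to $p_{a_0}\cdots p_{a_3}$.

\begin{lemma}\label{alpha}
{\it For every $\lambda\in\mathscr L_k$ there is an alternating $4$-form $\alpha$ of weight $k$ such that $\alpha(\widehat Q)=\lambda(Q)$ for all polynomials $Q$ of degree $k$ on $E$.}
\end{lemma}
\begin{proof}
The symmetric group $S_4$ acts faithfully on $E$, so it is a subgroup of $G$. Splitting the sum $\lambda(Q)=\sum_{g\in G}l(C(Q\circ g))$ into cosets, we write $\lambda(Q)=\sum_{\sigma\in S_4}L'(Q\circ\sigma)$ with a linear function $L'$. Extend $L'$ to all polynomials of degree $k$ in $y_0,\ldots,y_3$ and put
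$$\alpha(p_{a_0}\cdots p_{a_3})=\sum_{\sigma\in S_4}L'\big(y_{\sigma(0)}^{a_0}\cdots y_{\sigma(3)}^{a_3}\big).$$
If two indices coincide, the terms cancel in pairs.
\end{proof}

\section{Connected diagrams and weight systems}

A \textit{diagram} is a finite graph with vertices of valence 1, called \textit{legs}, and of valence 3, with a cyclic order of the half-edges at each trivalent vertex. Every component is required to have a leg. The \textit{degree} is half the number of vertices. A diagram is \textit{ordered} if its legs are numbered $1,\ldots,k$, which we regard as their positions on an oriented line. Ordered diagrams without trivalent vertices are chord diagrams on the line.

Let $F_{\ell,k}$ be the abelian group generated by connected ordered diagrams with $k$ legs and first Betti number $\ell$, modulo the relations AS and IHX (see \cite{BN}, \cite{CDM}). Such diagrams are said to have $\ell$ loops, and their degree is $k+\ell-1$. The group $S_k$ acts on $F_{\ell,k}$ by renumbering the legs.

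For an ordered diagram $D$, let $s_iD$ be the result of interchanging the numbers $i$ and $i+1$, and let $\overline D$ be the result of reversing the numbering. Let $m_{ij}D$ be obtained by joining the legs $i$ and $j$ at a new trivalent vertex which carries a new leg, with the cyclic order ($i$, $j$, new leg). Thus $m_{ji}D=-m_{ij}D$. We write $m_iD$ for $m_{i,i+1}D$ with the new leg in the position $i$.

By a function with values in $\F$ we always mean one that does not depend on the cyclic orders, so that AS holds. Such a function $w$ satisfies the relation STU if
\begin{equation}\label{stu}
w(D)+w(s_iD)=w(m_iD).
\end{equation}
If $w$ satisfies \eqref{stu} on all ordered diagrams of degree $n$, then it is determined by its restriction to chord diagrams. This restriction satisfies the four-term relation, and so depends only on the closure of the line to a circle \cite{BN}. It defines a linear function on $\mathcal A_n\otimes\F$ if, in addition, it vanishes whenever some chord has adjacent ends.

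A \textit{connected weight system} of degree $n$ is a sequence of homomorphisms $w_\ell\colon F_{\ell,n+1-\ell}\to\F$, $\ell\geqslant0$, satisfying \eqref{stu}.

\begin{lemma}\label{cocycle}
{\it Let a function $w$ on ordered diagrams of degree $n$ with fewer than $k$ legs satisfy IHX and STU. Let $D_0$ have degree $n$ and $k$ legs, let $D_t=s_{i_t}D_{t-1}$ for $1\leqslant t\leqslant r$, and suppose that $s_{i_r}\cdots s_{i_1}=1$ in $S_k$. Then
$$\sum_{t=1}^rw(m_{i_t}D_{t-1})=0.$$
If $D_0$ is connected, it is enough to have $w$ on connected diagrams.}
\end{lemma}
\begin{proof}
It suffices to check the Coxeter relations. For $s_i^2=1$ the statement is AS. Let $|i-j|>1$. By STU, the two terms coming from $s_i$ add up to the value of $w$ on the diagram in which both pairs of legs are joined. The same holds for the two terms coming from $s_j$, so the sum is zero.

For $(s_is_{i+1})^3=1$, let $a,b,c$ be the three legs involved, and denote joining by a bracket. The six terms are the values of $w$ on
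$$[a,b]c,\quad c[a,b],\quad [b,c]a,\quad a[b,c],\quad [a,c]b,\quad b[a,c].$$
By STU their sum is the value on $[[a,b],c]+[[b,c],a]+[[a,c],b]$, which is zero by IHX.
\end{proof}

\begin{proposition}[cf. \cite{Co}]\label{ext}
{\it A connected weight system of degree $n\geqslant2$ extends to a function $w$ on all ordered diagrams of degree $n$ which satisfies STU and defines a linear function on $\mathcal A_n\otimes\F$.}
\end{proposition}
\begin{proof}
Call an ordered diagram \textit{split} if it is disconnected and the legs of each component are consecutive. By induction on the number $k$ of legs, we construct an extension which satisfies IHX and STU and vanishes on split diagrams.

Let $D$ be a disconnected diagram with $k$ legs. By Lemma \ref{cocycle}, there is a function on the set of numberings of its legs which satisfies \eqref{stu}, and it is unique up to an additive constant. We claim that it is constant on split numberings. Any two of these are related by steps of two kinds.

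A step of the first kind interchanges adjacent legs of one component. The diagram on the right of \eqref{stu} is then split, and the value does not change.

A step of the second kind interchanges two adjacent components $D'$ and $D''$. Move the legs of $D''$ across $D'$ one at a time. For each of them the value changes by the sum of the values of $w$ over all ways of joining it to a leg of $D'$. This sum of diagrams is zero modulo IHX. Indeed, by IHX the three attachments of an edge next to a trivalent vertex of $D'$ add up to zero. In the sum of these relations over all trivalent vertices of $D'$, every inner edge occurs twice. If $D'$ is a single chord, the two ways of joining give the same diagram. The claim follows.

Choose the constant so that the function vanishes on split numberings. By uniqueness, the result depends only on the isomorphism class of the ordered diagram. The three diagrams of an IHX relation have the same partition of the legs into components. The sum of their values does not depend on the numbering, by \eqref{stu} and induction, and it is zero for a split numbering. So IHX holds, and the induction is complete.

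Finally, let $\theta D$ be obtained by placing a chord with adjacent ends to the left of $D$. By \eqref{stu}, we can make $\theta D$ split at the cost of diagrams $\theta D'$ with fewer legs. By induction $w(\theta D)=0$.
\end{proof}

We shall need a list of the IHX relations for a connected diagram with $\ell\geqslant1$ loops. Such a diagram consists of a \textit{core} with rooted trees attached along its edges. The core is a circle if $\ell=1$ and a trivalent graph if $\ell\geqslant2$. The three terms of an IHX relation are the three expansions of a vertex of valence 4, and there are four cases.
\begin{itemize}
\item[(a)] The vertex lies inside an attached tree.
\item[(b)] The vertex has two half-edges in the core and two trees. The relation says that interchanging two neighbouring trees changes the diagram by the one with their bracket attached.
\item[(c)] The vertex has three half-edges in the core and one tree. The relation says that the three attachments of a tree next to a vertex of the core add up to zero.
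\item[(d)] All four half-edges lie in the core.
\end{itemize}

\section{Obstructions from diagrams with at most two loops}

We say that a module over $\F S_k$ has \textit{at most $r$ relations} if it is the quotient of a free module by a submodule $K$ with $r$ generators. For such a module $M$ the group $H_1(S_k,M)$ embeds in the coinvariants of $K$. Therefore
\begin{equation}\label{h1}
\dim H^1(S_k,M^*)=\dim H_1(S_k,M)\leqslant r.
\end{equation}

\begin{lemma}\label{pres}
{\it Let $k\geqslant3$. The modules $F_{0,k}\otimes\F$, $F_{1,k}\otimes\F$ and $F_{2,k}\otimes\F$ have at most $k-1$, $2$ and $7k+5$ relations, respectively.}
\end{lemma}
\begin{proof}
Let $U$ be the free associative algebra on the letters $1,\ldots,k$. A rooted tree with numbered legs is identified with an element of the free Lie algebra inside $U$.

(1) The space $F_{0,k}\otimes\F$ is the multilinear part of the free Lie algebra on $k-1$ letters, and its dimension is $(k-2)!$. It is spanned by the trees consisting of a path between a first and a last leg, with single legs attached along it. These trees are the translates of one tree $c$ under $S_k$.

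Take the free module on $c$ and impose $k-1$ relations which hold in $F_{0,k}\otimes\F$. One of them reverses the path. The others express $c$, for each of its $k-2$ inner legs, through trees of the same shape having the same first leg and having this inner leg as the last one. Using these relations, we can bring the leg 1 to the last place, reverse the path, and then bring the leg 2 to the last place. So the quotient has dimension at most $(k-2)!$ and coincides with $F_{0,k}\otimes\F$.

(2) Modulo (a) and (b), a one-loop diagram is a combination of multilinear cyclic words taken up to reversal. So $F_{1,k}\otimes\F$ is the permutation module on the cosets of a dihedral group, and it has two relations.

(3) Let $\Gamma$ be a graph with directed edges, and take one copy of $U$ for each edge. For a vertex $v$ and a Lie element $z$, let $z_v$ be the operator on the tensor product of these copies which is the sum of the multiplications by $z$ at all ends of words adjacent to $v$. We obtain commuting actions of the free Lie algebra, one for each vertex. Let $M(\Gamma)$ be the multilinear part of the space of coinvariants. Changing the direction of an edge corresponds to reversing its word.

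For trivalent $\Gamma$, the module $M(\Gamma)$ is the space of diagrams with core $\Gamma$ modulo (a), (b) and (c), before automorphisms of $\Gamma$ are taken into account.

If an edge $e$ joins distinct vertices $v$ and $v'$, then placing the empty word on $e$ gives an isomorphism $M(\Gamma/e)\to M(\Gamma)$. Indeed, for any $U$-module $X$ the map $x\mapsto1\otimes x$ identifies $X$ with the coinvariants of $U\otimes X$. Taking coinvariants at $v$ thus removes the factor corresponding to $e$. On these coinvariants $z_{v'}$ acts as $z_v+z_{v'}$, which is the operator at the merged vertex of $\Gamma/e$.

There are two cores with two loops, the theta graph and the dumbbell. For both of them $M(\Gamma)\cong M(\Gamma_0)$, where $\Gamma_0$ has one vertex and two edges. The multilinear part of $U\otimes U$ is a free $\F S_k$-module of rank $k+1$. To obtain $M(\Gamma_0)$ it suffices to factor out the images of the operators $z_v$ in which $z$ is a letter. Up to renumbering there are $k$ choices of a letter together with a pair of words in the other letters. So $M(\Gamma_0)$ has $k+1$ generators and $k$ relations.

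Now $F_{2,k}\otimes\F$ is the quotient of the direct sum of the two modules $M(\Gamma)$ by the automorphisms of the cores and by the relations (d). The two automorphism groups are dihedral, so each has two generators, and every generator contributes $k+1$ relations. The relations (d) form the image of $M(\Gamma_0)$ under the sum of the three expansions, and they contribute $k+1$ relations. The total is $2k+5(k+1)$.
\end{proof}

\begin{proposition}\label{codim}
{\it Let $n\geqslant4$, and let $\mathscr W$ be a vector space of sequences $(w_\ell)_{\ell\geqslant3}$ of homomorphisms $w_\ell\colon F_{\ell,n+1-\ell}\to\F$ satisfying STU. The sequences which extend to connected weight systems form a subspace of codimension at most $8n$ in $\mathscr W$.}
\end{proposition}
\begin{proof}
Let $\ell\leqslant2$, $k=n+1-\ell$, $M=F_{\ell,k}\otimes\F$, and suppose that the $w_j$ with $j>\ell$ are given. By Lemma \ref{cocycle}, the assignment $s_i\mapsto w_{\ell+1}\circ m_i$ extends to a 1-cocycle of $S_k$ with values in $M^*$. A function $w_\ell$ satisfying \eqref{stu} exists exactly when this cocycle is a coboundary. The cocycle depends linearly on $w_{\ell+1}$, and on the subspace where its class vanishes we may choose $w_\ell$ linearly.

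Do this for $\ell=2,1,0$ in turn. By \eqref{h1} and Lemma \ref{pres}, the number of linear conditions is at most $(7(n-1)+5)+2+n=8n$.
\end{proof}

\section{Spherical markings}

A \textit{marking} of a connected diagram $D$ with $\ell$ loops is a choice of a cyclic order at each trivalent vertex. Its sign is $(-1)^t$, where $t$ is the number of vertices at which it differs from the given order. A marking thickens $D$ to an oriented surface, whose boundary components are called \textit{faces}. Every leg lies on one face. The marking is \textit{spherical} if there are $\ell+1$ faces. Its \textit{monomial} is the product, over the faces, of the variables $p_a$, where $a$ is the number of legs on the face.

Let $\Phi(D)\in\Z[p_0,p_1,\ldots]$ be the sum of the monomials of all spherical markings, taken with their signs. This is the genus zero part of the $\mathfrak{gl}_N$ weight of $D$. It does not depend on the numbering of the legs, and it satisfies AS and IHX over $\Z$ (see \cite{BN}, Section 6).

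In the rest of this section $\ell\geqslant2$. Reversing all cyclic orders is an involution on spherical markings which has no fixed points and preserves monomials. Call its orbits \textit{embeddings} of $D$, and let
$$P(D)\in\F[p_0,p_1,\ldots]$$
be the sum of the monomials of all embeddings. A diagram with $k$ legs has $2\ell-2+k$ trivalent vertices. So for even $k$ the involution preserves signs, and we have the following.

\begin{lemma}\label{half}
{\it For even $k$ the map $\frac12\Phi\colon F_{\ell,k}\to\Z[p_0,p_1,\ldots]$ is a well-defined homomorphism. It is invariant under $S_k$, and its reduction modulo $2$ is $P$.}\hfill$\square$
\end{lemma}

The derivation \eqref{der} describes the joining of legs.

\begin{lemma}\label{join}
{\it For any $k$, $\ \sum_{i<j}P(m_{ij}D)=\partial P(D)$.}
\end{lemma}
\begin{proof}
Joining two legs increases the number of faces by one if they lie on the same face, and decreases it by one otherwise. Thus an embedding of $m_{ij}D$ is an embedding of $D$ in which $i$ and $j$ lie on one face, together with the choice of a side for the new leg.

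Consider a face with $a$ legs. A pair of them separates the others into groups of $r$ and $s$ legs, where $r+s=a-2$, and the factor $p_a$ is replaced by $p_{r+1}p_s+p_rp_{s+1}$. This is zero if $r=s$. For given $r<s$ there are $a$ such pairs. So the total is zero for even $a$, and for $a=2j+1$ it is
$$\sum_{r=0}^{j-1}(p_rp_{2j-r}+p_{r+1}p_{2j-1-r})=p_0p_{2j}+p_j^2 .$$
We obtain
$$\sum_{i<j}P(m_{ij}D)=\partial P(D)+p_0\sum_{a\geqslant1}a\,p_{a-1}\frac{\partial P(D)}{\partial p_a}.$$
The last sum runs over pairs consisting of a leg and an embedding, and each pair contributes its monomial computed without counting that leg. Reversing the cyclic order at the vertex adjacent to the leg moves the leg to the other side of its edge and does not change this contribution. Since $D$ has more than one trivalent vertex, this is an involution on embeddings without fixed points. Hence the sum is zero.
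\end{proof}

\section{Three-loop diagrams modulo 4}

Fix an odd $k$, a function $\lambda\in\mathscr L_k$, a lift $\Lambda$ as in Lemma \ref{lift}, and a form $\alpha$ as in Lemma \ref{alpha}.

Let $D$ be a three-loop diagram with $k$ legs and core $\Gamma$. Call $D$ \textit{plain} if all the attached trees are single legs. The cyclic order at the base of a leg then gives a direction to the edge of $\Gamma$ which carries it. The coefficient of this directed edge in a cycle is a linear function on $H_1(\Gamma,\Z)$. Let $Q_D$ be the product of these $k$ linear functions.

Let $T$ be the tetrahedron, that is, the complete graph on four vertices, with the cyclic orders given by an embedding in the sphere. Fix a basis of $H_1(T,\Z)\cong\Z^3$. For an isomorphism $\varphi$ of trivalent graphs with cyclic orders, put $\varepsilon(\varphi)=(-1)^t$, where $t$ is the number of vertices at which $\varphi$ reverses the order. Define
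$$\widetilde\lambda(D)=\varepsilon(\varphi)\,\Lambda(Q_D\circ\varphi_*)\in\Z/4$$
if $D$ is plain and there is an isomorphism $\varphi\colon T\to\Gamma$. Put $\widetilde\lambda(D)=0$ otherwise.

The choice of $\varphi$ does not matter. An automorphism $\sigma\in S_4$ of $T$ reverses either no cyclic orders or all four, so $\varepsilon(\sigma)=1$. The group $H_1(T,\Z)$ is generated by the boundaries of the four faces, whose sum is zero, and $\sigma$ acts on it by a permutation of the faces multiplied by $\operatorname{sgn}\sigma$. The determinant of this map is $(\operatorname{sgn}\sigma)^4=1$, and \eqref{semi} applies.

\begin{lemma}\label{tet}
{\it The function $\widetilde\lambda$ defines a homomorphism $F_{3,k}\to\Z/4$ which is invariant under $S_k$.}
\end{lemma}
\begin{proof}
The relation AS and the invariance are clear. We go through the cases of IHX listed in Section 2. In case (a) none of the three diagrams is plain. In case (b) the diagram with the bracket is not plain, and the other two have the same value. In case (c) the relation holds because the coefficients of a cycle on the three edges entering a vertex add up to zero.

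In case (d) we may assume that the diagrams are plain and that one of the three cores is a tetrahedron. The contracted core $\Gamma'$ then has a vertex of valence 4, with two edges $a_1,a_2$ going to a vertex $A$ and two edges $b_1,b_2$ going to a vertex $B$, and there is one more edge $AB$. The homology groups of the three expansions are identified with $H_1(\Gamma',\Z)$, and the three diagrams have the same polynomial $Q$.

Write $\langle ab|cd\rangle$ for the expansion with the cyclic orders $(a,b,e)$ and $(c,d,e)$ at the ends of the new edge $e$. The relation is
$$\langle a_1a_2|b_1b_2\rangle+\langle a_2b_1|a_1b_2\rangle-\langle a_1b_1|a_2b_2\rangle=0 .$$
The first core has a double edge and contributes zero. The other two are tetrahedra. Interchanging the edges $a_1$ and $a_2$ gives an isomorphism $\tau$ between them which reverses the cyclic order at $A$ only, so $\varepsilon(\tau)=-1$. On $H_1(\Gamma',\Z)$ the map $\tau_*$ is a reflection, and $\det\tau_*=-1$. By \eqref{semi} the two signs cancel, and $\widetilde\lambda$ takes the same value on the last two diagrams.
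\end{proof}

\begin{lemma}\label{compare}
{\it For every three-loop diagram $D$ with $k$ legs, $\widetilde\lambda(D)\equiv\alpha(P(D))\pmod2$.}
\end{lemma}
\begin{proof}
If $D$ is not plain, then some vertex carries two legs. Reversing the cyclic order at this vertex pairs the embeddings of $D$ and preserves their monomials. So $P(D)=0$, and both sides vanish.

Let $D$ be plain. An embedding of $D$ is an embedding of its core $\Gamma$ together with a choice of a side for every leg. For a given embedding of $\Gamma$, the boundaries of its four faces identify $H_1(\Gamma,\F)$ with $E$. Under this identification the linear function of an edge lying between the faces $i$ and $j$ is $y_i+y_j$. So the sum of the monomials over all choices of sides is $\widehat{Q}_D$. By Lemma \ref{alpha}, the value of $\alpha$ on it is $\lambda(Q_D)$. As $\lambda$ is $G$-invariant, this value does not depend on the embedding. Hence
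$$\alpha(P(D))=e(\Gamma)\,\lambda(Q_D),$$
where $e(\Gamma)$ is the number of embeddings of $\Gamma$.

For the tetrahedron $e(\Gamma)=1$. Any other connected trivalent graph with four vertices has a double edge or an edge with equal ends. Reverse the cyclic orders at the two ends of the double edge, or at the single end of the other edge. This preserves the number of faces and is an involution on embeddings without fixed points. So $e(\Gamma)$ is even.
\end{proof}

Every monomial of $R_k$ is, up to sign, the polynomial $Q_D$ of a plain diagram with core $T$, for a suitable choice of the basis: take the basis dual to the three edges outside a spanning tree, and put the legs on these edges. Therefore $\lambda$ is determined by the function $\widetilde\lambda$ modulo 2. Applying this to a basis of $\mathscr L_k$, we obtain the following statement.

\begin{collor}
{\it For odd $k\geqslant65$, the group of three-loop diagrams with $k$ unnumbered legs, modulo AS and IHX, maps onto $(\Z/4)^r$ with $r\geqslant(k-65)^2/1344$.}\hfill$\square$
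\end{collor}

By the theorem of Moskovich and Ohtsuki \cite{MO}, this group is finite.

\section{The action of reversal}

\begin{proposition}\label{pair}
{\it Let $k\geqslant3$ be odd and $\lambda\in\mathscr L_k$. There are homomorphisms $w_3\colon F_{3,k}\to\F$ and $w_4\colon F_{4,k-1}\to\F$ such that the sequence $(w_3,w_4,0,0,\ldots)$ satisfies STU and}
\begin{equation}\label{rev}
w_3(D)+w_3(\overline D)=\widetilde\lambda(D)\bmod2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\alpha$ and $\widetilde\lambda$ be as in Section 5. By Lemma \ref{homot}, there is a symmetric 5-form $\omega$ of weight $k-1$ with $\delta\omega=\alpha$. Lift it to a homomorphism $\Omega\colon\Z[p_0,p_1,\ldots]\to\Z$. Since $k-1$ is even, Lemma \ref{half} gives an $S_{k-1}$-invariant homomorphism
$$v=\Omega\circ\tfrac12\Phi\colon F_{4,k-1}\to\Z .$$
Let $w_4$ be its reduction modulo 2. As $w_4$ is invariant, \eqref{stu} holds on four-loop diagrams.

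Define a homomorphism $\mu\colon F_{3,k}\to\Z$ by
$$\mu(D)=\sum_{i<j}v(m_{ij}D).$$
Since $m_{ji}D=-m_{ij}D$, we have
\begin{equation}\label{mu}
\mu(D)-\mu(s_iD)=2v(m_iD),\qquad \mu(\overline D)=-\mu(D).
\end{equation}
By Lemmas \ref{join} and \ref{compare},
$$\mu(D)\equiv\omega(\partial P(D))=(\delta\omega)(P(D))=\alpha(P(D))\equiv\widetilde\lambda(D)\pmod2 .$$
Thus the homomorphism $\mu-\widetilde\lambda\colon F_{3,k}\to\Z/4$ takes its values in $2\Z/4\Z$, and we may put
$$w_3=\tfrac12(\mu-\widetilde\lambda)\colon F_{3,k}\to\F .$$
By Lemma \ref{tet}, $\widetilde\lambda$ does not depend on the numbering of the legs. The first equality in \eqref{mu} therefore gives $w_3(D)-w_3(s_iD)=w_4(m_iD)$. The second gives $w_3(D)-w_3(\overline D)=\mu(D)\bmod2$, which is \eqref{rev}.
\end{proof}

\begin{theorem}\label{main}
{\it For odd $n\geqslant67$, the rank of the operator $1+S$ on $\mathcal A_n\otimes\F$ is at least
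$$r(n)=\frac{(n-67)^2}{1344}-8n .$$
In particular, for every odd $n\geqslant10887$ there are a diagram with $n$ chords and a weight system with values in $\F$ which takes different values on this diagram and on its reverse.}
\end{theorem}
\begin{proof}
Put $k=n-2$. Apply Proposition \ref{pair} to the elements of a basis of $\mathscr L_k$, and let $\mathscr W$ be the span of the resulting sequences. By \eqref{rev}, for every nontrivial linear combination of these sequences the function $D\mapsto w_3(D)+w_3(\overline D)$ is nonzero. By Lemma \ref{dim},
$$\dim\mathscr W\geqslant(n-67)^2/1344 .$$
By Propositions \ref{codim} and \ref{ext}, there is a subspace of $\mathscr W$ of dimension at least $r(n)$ whose elements extend to functions $w$ on all ordered diagrams of degree $n$, satisfying STU and defining linear functions on $\mathcal A_n\otimes\F$. Choose the extensions linearly.

The function $D\mapsto w(D)+w(\overline D)$ also satisfies STU, and on chord diagrams it is $w\circ(1+S)$. If it vanished on chord diagrams, it would vanish on all ordered diagrams, and in particular on the three-loop ones. This happens only for the zero element of $\mathscr W$. So the operator dual to $1+S$ is injective on a space of dimension at least $r(n)$.

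Finally, $r(n)>0$ is equivalent to $n^2-10886\,n+4489>0$, which holds for $n\geqslant10887$.
\end{proof}

\begin{collor}\label{alt}
{\it Let $n\geqslant10887$ be odd. Denote by $o_n$ the dimension of the $(-1)$-eigenspace of $S$ on $\mathcal A_n\otimes\mathbb Q$, and by $t_n$ the number of cyclic summands in the $2$-primary torsion of $\mathcal A_n$. Then $o_n+t_n\geqslant r(n)>0$. In particular, either $\mathcal A_n$ has an element of order $2$, or a rational Vassiliev invariant of order $n$ distinguishes some knot from its reverse.}
\end{collor}
\begin{proof}
The subgroup $B=(1-S)\mathcal A_n$ has rank $o_n$, and its 2-primary torsion has at most $t_n$ cyclic summands. So $\dim B\otimes\F\leqslant o_n+t_n$. On the other hand, $B\otimes\F$ maps onto the image of $1+S$ in $\mathcal A_n\otimes\F$. This proves the inequality.

If $o_n>0$, there is a rational weight system which is not invariant under $S$. By Kontsevich's theorem \cite{Ko}, \cite{BN}, it is the weight system of an invariant of order $n$, and this invariant is not preserved by reversal.
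\end{proof}

\begin{remark}
The form $\omega$ in Proposition \ref{pair} cannot be alternating when $\lambda\neq0$, since $\delta$ kills alternating forms. Nor can it be obtained by substituting for $p_a$ the traces of the powers of a matrix over a field of characteristic 2. Such a substitution gives $p_j^2=p_{2j}$, and then $\partial P(D)$ becomes the sum which was shown to vanish in the proof of Lemma \ref{join}.
\end{remark}

\begin{remark}
The bound $10887$ comes from a comparison of dimensions, and we do not claim that it is sharp. The least degree in which $S$ acts nontrivially on $\mathcal A_n\otimes\F$ is not determined here.
\end{remark}

\end{document}
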